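\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{dsfont}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dr}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\1}{{\mathds 1}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\Re}{\operatorname{Re}}
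\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[A short proof for the Dirichlet problem]{A short proof of the well-posedness of the Dirichlet problem in domains with lower dimensional boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35J25, 35J70}

\keywords{Dirichlet problem, higher co-dimension, $q$-ellipticity, Carleson condition, truncation method, medians.}

\begin{abstract}
Feneuil, Mayboroda and Zhao proved that the $L^q$ Dirichlet problem in $\R^n\setminus\R^d$ is well-posed for degenerate $q$-elliptic operators with complex coefficients whose last $n-d$ rows satisfy a small Carleson condition. We give a short, self-contained proof of their theorem in its full strength. The main step is a weak type inequality, which controls each level set of a non-tangential maximal function by the boundary datum and by the energy of the solution at that same level. It replaces the stopping time graphs and the good-$\lambda$ inequalities of the earlier arguments. Since it assumes no global integrability, it also reduces existence to the Lax--Milgram lemma on a slab.
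\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{State of the art}

This article is concerned with the Dirichlet problem (D$_q$), $1<q<\infty$, for a divergence form operator $\cL$ in a domain $\Omega$. Given $g\in L^q(\dr\Omega)$, one asks for a unique $u$ such that
\[
\cL u=0 \text{ in }\Omega,\qquad u=g\text{ on }\dr\Omega,\qquad \|N(u)\|_q\le C\|g\|_q,
\]
where $N$ stands for a suitable non-tangential maximal function. We recall only the part of the history that bears on our proof.

Dahlberg \cite{Da} treated the Laplacian in Lipschitz domains. Kenig and Pipher \cite{KP}, using the methods of \cite{KKPT}, solved (D$_q$) for large $q$ when the coefficients are real and their gradient satisfies a Carleson condition. Dindo\v s, Petermichl and Pipher \cite{DPP} reached any given $q>1$ for small Carleson norms, by means of a $q$-adapted square function $S$. Complex coefficients were handled by Dindo\v s and Pipher \cite{DP1} under the assumption of $q$-ellipticity, a condition which comes from the works of Cialdea and Maz'ya \cite{CM} and of Carbonaro and Dragi\v cevi\'c \cite{CD}. For boundaries of co-dimension larger than one, the relevant degenerate operators were introduced by David, Feneuil and Mayboroda \cite{DFM1,DFM2}. Feneuil, Mayboroda and Zhao \cite{FMZ} then solved (D$_q$) in $\R^n\setminus\R^d$, for complex coefficients and with no regularity assumption on the first $d$ rows of the matrix.

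Results of this kind rest on two estimates, known as $S<N$ and $N<S$. The first is an integration by parts. The second is the harder one. The proofs that we know in this setting build Lipschitz graphs by a stopping time and then establish a good-$\lambda$ inequality; see \cite{KKPT,DHM,DP1,FMZ} and the appendix of the survey \cite{DP2}. In \cite{FMZ}, this gives the $q$-adapted estimate in $L^p$ for $p>q$ only. The endpoint $p=q$ is recovered by varying the exponent of ellipticity and proving a second good-$\lambda$ inequality. Moreover, the two estimates can be combined only if $\|N(u)\|_q$ is known to be finite. In \cite{FMZ} this point takes Moser estimates at the boundary, local versions of both bounds, and a differential inequality at infinity.

We are not aware of any other proof of the theorem of \cite{FMZ}. Our purpose is to give one that needs none of these steps.

\subsection{Main result}

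Let $1\le d<n-1$ and $\Omega=\R^n\setminus\R^d$. A point of $\Omega$ is written $X=(x,t)$, with $x\in\R^d$ and $t\in\R^{n-d}\setminus\{0\}$, and we set
\[
r=|t|,\qquad \theta=t/|t|,\qquad \dr_r=\theta\cdot\nabla_t,\qquad dm=r^{d+1-n}\,dX=dx\,dr\,d\theta .
\]
The dot product is bilinear, $B_l(x)$ is an open ball of $\R^d$, and averages $\fint$ are taken with respect to Lebesgue measure. Given $a>0$, the cones and the Whitney boxes are
\begin{gather*}
\Gamma_a(x)=\{(z,\rho)\in\R^{d+1}_+:\ |z-x|<a\rho\},\qquad
\wh\Gamma_a(x)=\{(y,t)\in\Omega:\ |y-x|<a|t|\},\\
W_a(z,\rho)=\{(y,t)\in\Omega:\ |y-z|<a\rho/2,\ \rho/2\le|t|\le2\rho\}.
\end{gather*}
The averaged maximal function and the $q$-adapted square function are defined by
\[
\wt N_{a,p}(u)(x)^p=\sup_{(z,\rho)\in\Gamma_a(x)}\fint_{W_a(z,\rho)}|u|^p,\qquad
S_{a,q}(u)(x)^q=\int_{\wh\Gamma_a(x)}|u|^{q-2}|\nabla u|^2\,\frac{dX}{r^{n-2}},
\]
where the last integrand is zero on $\{u=0\}$.

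We consider $\cL=-\div r^{d+1-n}\cA\nabla$, where $\cA$ is a bounded measurable complex matrix. A weak solution is a function $u\in W^{1,2}_{loc}(\Omega)$ with $\int\cA\nabla u\cdot\nabla\varphi\,dm=0$ for all $\varphi\in C_0^\infty(\Omega)$. For $\alpha,\beta\in\R^n$, put $\cJ_q(\alpha+i\beta)=\alpha/q+i\beta/q'$, where $q'=q/(q-1)$. The operator is $q$-elliptic with constant $M^{-1}$ if, almost everywhere,
\begin{equation}\label{qell}
\Re\big(\cA\xi\cdot\overline{\cJ_q\xi}\big)\ge M^{-1}|\xi|^2\qquad\text{for all }\xi\in\C^n .
\end{equation}

\begin{defi}\label{defH}
The hypothesis $(\cH^1_\kappa)$ means that
\begin{equation}\label{decomp}
\cA=\begin{pmatrix}\cA_1&\cA_2\\ \cB&bI\end{pmatrix}+\cC,
\end{equation}
where $\cB$ is a real $(n-d)\times d$ matrix, $b$ is a positive function, and
\[
\gamma:=r|\nabla_x\cB|+r^{n-d}\big|\div_t(r^{d+1-n}\cB)\big|+r|\nabla b|+|\cC|
\]
satisfies the Carleson condition\footnote{The divergence acts on each column. In \cite{FMZ} the four terms of $\gamma$ are listed separately, which changes $\kappa$ by a dimensional factor. We follow the wording of the definition given there and the use made of it. Its displayed formulas, in the arXiv version, have an upper limit $\infty$ in the inner integral and the opposite power of $|t|$ inside the divergence; we read these as misprints.}
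\begin{equation}\label{CM}
\sup_{x\in\R^d,\ l>0}\ \fint_{B_l(x)}\int_0^l\ \sup_{W_1(z,\rho)}\gamma^2\ \frac{d\rho}{\rho}\,dz\le\kappa .
\end{equation}
\end{defi}

Here is the main theorem of \cite{FMZ}.

\begin{thm}[Feneuil, Mayboroda, Zhao]\label{MainTh}
Let $a,M>0$ and $1<q<\infty$. There is $\kappa_0=\kappa_0(n,a,M,q)>0$ with the following property. Suppose that $\cL$ satisfies \eqref{qell} and $(\cH^1_{\kappa_0})$, and that
\begin{equation}\label{bdd}
\|\cA\|_\infty+\|b\|_\infty+\|b^{-1}\|_\infty\le M.
\end{equation}
Then for each $g\in L^q(\R^d)$ there is exactly one weak solution $u$ such that $\wt N_{a,2}(u)\in L^q(\R^d)$ and
\begin{equation}\label{ntweak}
\lim_{\substack{(z,\rho)\in\Gamma_a(x)\\ \rho\to0}}\ \fint_{W_a(z,\rho)}u=g(x)\qquad\text{for a.e. }x\in\R^d.
\end{equation}
With constants that depend only on $n$, $a$, $M$ and $q$, this solution satisfies
\begin{equation}\label{equiv}
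\|\wt N_{a,2}(u)\|_q\approx\|\wt N_{a,q}(u)\|_q\approx\|S_{a,q}(u)\|_q\approx\|g\|_q .
\end{equation}
Moreover,
\begin{equation}\label{ntstrong}
\lim_{\substack{(z,\rho)\in\Gamma_a(x)\\ \rho\to0}}\ \fint_{W_a(z,\rho)}|u-g(x)|^q=0\qquad\text{for a.e. }x\in\R^d.
\end{equation}
\end{thm}

\subsection{Bounds on level sets}

The new ingredient of our proof concerns a maximal function built on medians:
\begin{equation}\label{defmed}
u^*(x)=\sup_{(z,\rho)\in\Gamma_a(x)}\ \min\Big\{\lambda\ge0:\ \big|W_a(z,\rho)\cap\{|u|>\lambda\}\big|\le\tfrac12|W_a(z,\rho)|\Big\}.
\end{equation}
We show in Lemma \ref{lemLevel} that a solution with boundary value $g$ satisfies, for each $\lambda>0$,
\begin{equation}\label{level}
|\{u^*>\lambda\}|\lesssim|\{|g|>\lambda/2\}|+\frac1{\lambda^2}\int_{\{\lambda/2<|u|<\lambda\}}|\nabla u|^2\,r\,dm .
\end{equation}
The proof is one integration by parts in one Carleson box, followed by the weak type $(1,1)$ of the Hardy--Littlewood maximal function. This has the following consequences for the rest of the argument.

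\begin{itemize}
\item Integrating \eqref{level} against $\lambda^{q-1}d\lambda$ produces the $q$-adapted square function exactly. We thus get $N<S$ directly in $L^q$, in the same way for $q<2$ and for $q\ge2$.
\item The bound \eqref{level} holds without any assumption of finiteness, and it can be integrated against other weights. A truncated power gives a quantity that is finite for Lax--Milgram solutions on a slab, and this settles the question of a priori finiteness.
\item The structure \eqref{decomp} is used only once, in Lemma \ref{lemIBP}. Both $S<N$ and \eqref{level} are deduced from that lemma.
\end{itemize}

Several ideas are borrowed. The test function $r|u|^{q-2}\bar u/b$ and the removal of $\cB$ by an antisymmetric matrix are those of \cite{KP,DPP,DP1,FMZ}, and Lemma \ref{lemIBP} is the computation of \cite{FMZ} written for a general function of $|u|$. The interior estimates of Section \ref{Sell} are due to \cite{DP1,FMZ}. We reprove them using the familiar self-improvement of reverse H\"older inequalities. Solutions on strips serve in \cite{DHM} to obtain a priori finiteness. Passing from a weak type bound for truncations to a strong bound is the method of Maz'ya \cite{Ma}, and the use of medians in maximal functions goes back to John and Str\"omberg \cite{Str}. For harmonic functions, the last term of \eqref{level} is a relative of Gundy's density of the area integral, see \cite{GS}. What we believe to be new is \eqref{level} and its use to prove Theorem \ref{MainTh}. The other results of \cite{FMZ}, such as the local bounds and the boundary Moser estimates, are neither used nor reproved.

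\subsection{Plan of the article}

Section \ref{Sell} contains the consequences of $q$-ellipticity, and Section \ref{Sprelim} some facts on Whitney averages. The estimates $S<N$ and $N<S$ are proved in Sections \ref{SSN} and \ref{SNS}. Solutions are constructed in Section \ref{Sex}, and Section \ref{Suniq} completes the proof of Theorem \ref{MainTh}.

We use without proof only the basic theory of Sobolev spaces, Hardy's inequality on the half-line, the Lax--Milgram lemma, the Hardy--Littlewood maximal theorem, and Carleson's inequality \eqref{Carleson}. From now on, $\cL$ satisfies \eqref{qell}, \eqref{bdd} and $(\cH^1_\kappa)$ for some $\kappa\le1$. Implicit constants depend only on $n$, $a$, $M$ and $q$. We write $\cM$ for the uncentered maximal operator on $\R^d$, and $\Lip_c$ for Lipschitz functions with compact support.

\section{The $q$-ellipticity and the interior estimates}\label{Sell}

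We work with truncated powers. For $k\in[1,\infty]$, $s>0$ and $\zeta\in\C\setminus\{0\}$, set
\begin{gather*}
h_k(s)=\min\{s^{q-2},k\},\qquad F_k(s)=\int_0^s\tau h_k(\tau)\,d\tau,\\
H_k(\zeta)=h_k(|\zeta|)\,\bar\zeta,\qquad V_k(\zeta)=h_k(|\zeta|)^{1/2}\zeta,
\end{gather*}
and let $F_k$, $H_k$, $V_k$ vanish at $0$. When $k$ is finite, $H_k$ and $V_k$ are Lipschitz. The function $sh_k(s)$ is increasing, and $h_k(\tau)\approx h_k(s)$ for $s/2\le\tau\le2s$. Hence, uniformly in $k$,
\begin{equation}\label{doubling}
F_k(2|\zeta|)\approx F_k(|\zeta|)\approx|V_k(\zeta)|^2=\min\{|\zeta|^q,k|\zeta|^2\}.
\end{equation}
For $u\in W^{1,2}_{loc}(\Omega)$ we put $e_k=h_k(|u|)|\nabla u|^2$, with $e_k=0$ on $\{u=0\}$. Thus
\begin{equation}\label{HV}
|H_k(u)|\,|\nabla u|=|V_k(u)|\,e_k^{1/2}.
\end{equation}

\begin{lem}\label{lemEll}
Condition \eqref{qell} also holds with $q'$ or $2$ in place of $q$. If $u\in W^{1,2}_{loc}(\Omega)$ and $k<\infty$, then almost everywhere
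\[
\Re\big(\cA\nabla u\cdot\nabla[H_k(u)]\big)\approx e_k\qquad\text{and}\qquad|\nabla[V_k(u)]|^2\lesssim e_k .
\]
\end{lem}

\begin{proof}
Since $\cJ_q(i\xi)=i\cJ_{q'}\xi$, we get the case of $q'$ by applying \eqref{qell} to $i\xi$. The case of $2$ follows from $\cJ_q+\cJ_{q'}=2\cJ_2$.

On $\{u=0\}$ all the gradients vanish a.e. On the set where $u\ne0$ and $|u|^{q-2}\ge k$, we have $\nabla[H_k(u)]=k\nabla\bar u$ and $\nabla[V_k(u)]=k^{1/2}\nabla u$ a.e., and we use $2$-ellipticity. On the remaining set, write $\sigma=u/|u|$ and $\nabla u=\sigma\xi$ with $\xi=\alpha+i\beta$. Then $\nabla|u|=\alpha$, so
\[
\nabla[H_k(u)]=|u|^{q-2}\,\bar\sigma\,\big((q-1)\alpha-i\beta\big),\qquad
\nabla[V_k(u)]=|u|^{q/2-1}\sigma\,\big(\tfrac q2\alpha+i\beta\big).
\]
In particular $\cA\nabla u\cdot\nabla[H_k(u)]=q|u|^{q-2}\cA\xi\cdot\overline{\cJ_{q'}\xi}$, and we use $q'$-ellipticity.
\end{proof}

Define the Carleson box and the enlarged Whitney box by
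\[
T(z,\rho)=B_{a\rho}(z)\times\{0<|t|<4\rho\},\qquad W^*(z,\rho)=T(z,\rho)\cap\{r>\rho/4\}.
\]

\begin{lem}[Interior estimates]\label{lemInt}
Let $u$ be a weak solution and $p=\max\{2,q\}$. For real $\eta\in\Lip_c(\Omega)$ and $(z,\rho)\in\R^{d+1}_+$,
\begin{gather}
\int|\nabla u|^2\eta^2\,dm\lesssim\int|u|^2|\nabla\eta|^2\,dm,\label{Cacc}\\
\Big(\fint_{W_a(z,\rho)}|u|^p\Big)^{1/p}\lesssim\fint_{W^*(z,\rho)}|u| .\label{RH}
\end{gather}
\end{lem}

\begin{proof}
Let $k<\infty$ and test the equation with $\eta^2H_k(u)$. Lemma \ref{lemEll}, \eqref{HV} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Cacck}
\int e_k\,\eta^2\,dm\lesssim\int|V_k(u)|^2|\nabla\eta|^2\,dm .
\end{equation}
By Lemma \ref{lemEll} we are free to replace $q$ by $2$. This gives \eqref{Cacc}, and it allows us to assume $q=p$ when proving \eqref{RH}. After a translation in $x$ and a dilation, we may also assume $(z,\rho)=(0,1)$, so that $dm\approx dX$ on $W^*=W^*(0,1)$.

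Fix $0\le\eta\in\Lip_c(W^*)$ equal to $1$ on $W_a(0,1)$. Set $\ell=np$, $\nu=2n/(n-1)$ and $f=V_k(u)\eta^\ell$. Note that $|V_k(u)|^{2/\ell}\le|u|^{1/n}$. We use in turn the Sobolev inequality, \eqref{Cacck} for $\eta^\ell$, and H\"older's inequality on the bounded set $W^*$:
\begin{align*}
\|f\|_\nu^2\lesssim\|\nabla f\|_2^2
&\lesssim\int_{W^*}|V_k(u)|^2\eta^{2\ell-2}\,dX\\
&\le\int_{W^*}|f|^{2-2/\ell}|u|^{1/n}\,dX\lesssim\|f\|_\nu^{2-2/\ell}\,\|u\|_{L^1(W^*)}^{1/n}.
\end{align*}
Since $\|f\|_\nu$ is finite, $\|f\|_2^2\lesssim\|f\|_\nu^2\lesssim\|u\|^p_{L^1(W^*)}$. We obtain \eqref{RH} by letting $k\to\infty$.
\end{proof}

\section{Preliminaries on Whitney averages}\label{Sprelim}

\subsection{The maximal function and the Carleson inequality}

We abbreviate
\[
f_W(z,\rho)=\fint_{W_a(z,\rho)}f\qquad\text{and, if }f\ge0,\qquad N(f)(x)=\sup_{\Gamma_a(x)}f_W .
\]
Thus $\wt N_{a,p}(u)^p=N(|u|^p)$. We write ``$f_W\to c$ at $x$'' when $f_W(z,\rho)$ tends to $c$ as $\rho\to0$ with $(z,\rho)\in\Gamma_a(x)$. The triangle inequality shows that
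\begin{equation}\label{incl}
W_a(z,\rho)\subset\wh\Gamma_{3a}(x)\qquad\text{for }(z,\rho)\in\Gamma_a(x),
\end{equation}
and consequently
\begin{equation}\label{suppN}
N(f\1_{T(z,\rho)})\le N(f)\,\1_{B_{13a\rho}(z)}.
\end{equation}

Let $\chi_\rho$ be the continuous function that equals $0$ on $[0,\rho/2]$, equals $1$ on $[2\rho,\infty)$, and is affine in between. For $f\ge0$, Fubini's theorem gives
\begin{equation}\label{slice}
\int_\Omega f\,\chi_\rho'(r)\,dm\approx\int_{\R^d}f_W(z,\rho)\,dz\le\|N(f)\|_1 .
\end{equation}
Integrating over $0<\rho<2R$, we get
\begin{equation}\label{slab}
\int_{\{r\le R\}}f\,dm\lesssim R\,\|N(f)\|_1 .
\end{equation}
We also recall Carleson's inequality \cite[Chapter II, \S2]{St}. If $\mu$ is a measure on $\R^{d+1}_+$ with $\mu(B_l(x)\times(0,l))\le K|B_l(x)|$ for all $x$ and $l$, then every Borel function $\Psi\ge0$ satisfies
\begin{equation}\label{Carleson}
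\int\Psi\,d\mu\le C_{a,d}\,K\int_{\R^d}\sup_{\Gamma_a(x)}\Psi\ dx .
\end{equation}

\begin{lem}\label{lemReal}
Let $f\ge0$ be measurable on $\Omega$.
\begin{enumerate}[(i)]
\item We have $\|\gamma\|_\infty\lesssim1$ and $\int f\gamma^2\,\frac{dm}r\lesssim\kappa\|N(f)\|_1$.
\item We have $\|N(f)\|_1\lesssim\int f\,\frac{dm}r$. If this integral is finite, then $f_W\to0$ at a.e. $x$.
\item If $\|N(f)\|_1<\infty$, then $\int f\,\chi_R'(|X|)\,dm\to0$ as $R\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) There are finitely many vectors $y_j$, depending only on $a$ and $d$, such that the boxes $W_1(z+\rho y_j,\rho)$ cover $W_a(z,\rho)$. So \eqref{CM} holds with $W_a$ in place of $W_1$ and $C\kappa$ in place of $\kappa$. A small neighborhood of a point $(x,t)$ lies in all the boxes $W_a(z,\rho)$ with $|z-x|<a|t|/4$ and $|t|<\rho<3|t|/2$, and therefore $\gamma^2\lesssim\kappa\le1$. Next, we integrate the equivalence in \eqref{slice} against $d\rho/\rho$ and apply \eqref{Carleson}:
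\[
\int f\gamma^2\,\frac{dm}r\lesssim\iint f_W(z,\rho)\sup_{W_a(z,\rho)}\gamma^2\ \frac{dz\,d\rho}\rho\lesssim\kappa\|N(f)\|_1 .
\]

(ii) For $(z,\rho)\in\Gamma_a(x)$, \eqref{incl} gives $f_W(z,\rho)\lesssim\int_{\wh\Gamma_{3a}(x)\cap\{r\le2\rho\}}f\,r^{-n}dX$. Both claims follow, because
\[
\int_{\R^d}\Big(\int_{\wh\Gamma_{3a}(x)}f\,r^{-n}dX\Big)dx\approx\int f\,\frac{dm}r .
\]

(iii) Let $f_R=f\1_{\{|X|\ge R/2\}}$. By \eqref{slab}, the integral is at most $C\|N(f_R)\|_1$. Since $N(f)\ge f_W(z,\rho)$ on $B_{a\rho}(z)$, we have $f_W(z,\rho)\lesssim\rho^{-d}\|N(f)\|_1$. If $(z,\rho)\in\Gamma_a(x)$ and $W_a(z,\rho)$ meets $\{|X|\ge R/2\}$, then $\rho\gtrsim R/2-|x|$. So $N(f_R)\to0$ pointwise, and we conclude by dominated convergence.
\end{proof}

\begin{lem}\label{lemN2}
Every weak solution satisfies $\|\wt N_{a,2}(u)\|_q\approx\|\wt N_{a,q}(u)\|_q$.
\end{lem}

\begin{proof}
By \eqref{slab} and \eqref{suppN}, $\fint_{W^*(z,\rho)}|u|\lesssim\fint_{B_{13a\rho}(z)}N(|u|)$. Together with \eqref{RH} and H\"older's inequality, this gives
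\[
N(|u|)\le\wt N_{a,p}(u)\lesssim\cM[N(|u|)]\qquad\text{for }p=2\text{ and }p=q .
\]
It remains to use the boundedness of $\cM$ on $L^q$.
\end{proof}

\subsection{Non-tangential convergence}

Given $u\in W^{1,2}_{loc}(\Omega)$, a measurable function $g$ on $\R^d$ and $k\in[1,\infty]$, we shall compare the three quantities
\[
\bN_k=\big\|N\big(F_k(|u|)\big)\big\|_1,\qquad \bS_k=\int_\Omega e_k\,r\,dm,\qquad \bG_k=\int_{\R^d}F_k(|g|)\,dx .
\]
By monotone convergence and Fubini's theorem, as $k\to\infty$ they increase to
\begin{equation}\label{kinfty}
\bN_\infty=\tfrac1q\|\wt N_{a,q}(u)\|_q^q,\qquad \bS_\infty\approx\|S_{a,q}(u)\|_q^q,\qquad \bG_\infty=\tfrac1q\|g\|_q^q .
\end{equation}

\begin{lem}\label{lemConv}
Assume \eqref{ntweak}, and that $\bN_k+\bS_k<\infty$ for some $k\in[1,\infty]$. Then almost every $x$ has the following property: $[\Theta(u)]_W\to\Theta(g(x))$ at $x$, for every continuous function $\Theta$ on $\C$ such that $\Theta/(1+|V_k|^2)$ is bounded.
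\end{lem}

\begin{proof}
The function $V_k(u)$ lies in $W^{1,2}_{loc}(\Omega)$ and $|\nabla[V_k(u)]|^2\lesssim e_k$. For finite $k$ this is Lemma \ref{lemEll}. For $k=\infty$ it follows by taking a weak limit, since $|u|^q$ and $e_\infty$ are then locally integrable.

By the assumptions and Lemma \ref{lemReal}(ii), at almost every $x$ we have
\[
u_W\to g(x),\qquad N(|V_k(u)|^2)(x)<\infty,\qquad (r^2e_k)_W\to0 .
\]
Fix such an $x$ and a sequence $(z_j,\rho_j)\in\Gamma_a(x)$ with $\rho_j\to0$. Define $u_j(y,t)=u(z_j+\rho_jy,\rho_jt)$ on the connected box $W_a(0,1)$. The functions $V_k(u_j)$ are bounded in $L^2$, and their gradients tend to $0$ in $L^2$. By Poincar\'e's inequality, a subsequence converges to a constant in $L^2$. A further subsequence converges a.e. and is dominated by a fixed $L^2$ function.

Since $V_k$ is a homeomorphism of $\C$, along this subsequence $u_j$ converges a.e. to a constant $c$. By dominated convergence, $\fint\Theta(u_j)\to\Theta(c)$ for every $\Theta$ as in the statement. The choice $\Theta(\zeta)=\zeta$ is allowed by \eqref{doubling}, and it shows that $c=g(x)$. As the sequence $(z_j,\rho_j)$ was arbitrary, the proof is complete.
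\end{proof}

\section{The estimate $S<N$}\label{SSN}

The next two sections use the equation only through the following property. It holds for weak solutions, and also for the solutions on slabs of Section \ref{Sex} once they are extended by zero.

\begin{defi}
A function $u\in W^{1,2}_{loc}(\Omega)$ is admissible if
\begin{equation}\label{adm}
\int\cA\nabla u\cdot\nabla[\varphi H(u)]\,dm=0
\end{equation}
for every $\varphi\in\Lip_c(\Omega)$ and every Lipschitz map $H:\C\to\C$ with $H(0)=0$.
\end{defi}

\begin{lem}[Integration by parts]\label{lemIBP}
Let $u$ be admissible. Let $F\in C^1([0,\infty))$ be real valued, and assume that $H(\zeta)=F'(|\zeta|)\bar\zeta/|\zeta|$, extended by $H(0)=0$, is Lipschitz. Then for $0\le\Phi\in\Lip_c(\Omega)$,
\begin{multline}\label{IBP}
\bigg|\int\Re\big(\cA\nabla u\cdot\nabla[H(u)]\big)\frac{r\Phi}b\,dm-\int F(|u|)\,\dr_r\Phi\,dm\bigg|\\
\lesssim\int|H(u)|\,|\nabla u|\,\big(r|\nabla\Phi|+\gamma\Phi\big)\,dm .
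\end{multline}
The constant does not depend on $F$.
\end{lem}

\begin{proof}
Denote the right-hand side by $\mathcal E$. The function $w=F(|u|)$ lies in $W^{1,1}_{loc}(\Omega)$, and $\nabla w=\Re(H(u)\nabla u)$. Since $\gamma$ is bounded, $\cB$ is bounded and $b$ is locally Lipschitz. So we may take $\varphi=r\Phi/b$ in \eqref{adm}. Set
\[
K=\begin{pmatrix}0&-\cB^T\\ \cB&0\end{pmatrix},\qquad Z=\Re\big(H(u)\cA\nabla u\big)-K\nabla w .
\]
The real part of \eqref{adm} reads
\begin{equation}\label{three}
\int\Re\big(\cA\nabla u\cdot\nabla[H(u)]\big)\varphi\,dm+\int Z\cdot\nabla\varphi\,dm+\int K\nabla w\cdot\nabla\varphi\,dm=0 .
\end{equation}

We start with the second integral. Clearly $|Z|\lesssim|H(u)||\nabla u|$. Since $\nabla r=(0,\theta)$ and since $\cB$ and $b$ are real, \eqref{decomp} gives
\[
Z\cdot\nabla r=b\,\dr_rw+\Re\big(H(u)\,\cC\nabla u\big)\cdot\nabla r .
\]
In addition, $\nabla\varphi=(\Phi/b)\nabla r+O(r|\nabla\Phi|+\gamma\Phi)$. Recalling that $dm=dx\,dr\,d\theta$, we find
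\[
\int Z\cdot\nabla\varphi\,dm=\int\Phi\,\dr_rw\,dm+O(\mathcal E)=-\int w\,\dr_r\Phi\,dm+O(\mathcal E).
\]

For the third integral, write $\beta_{ij}=r^{d+1-n}\cB_{ij}$. Then
\begin{align*}
\int K\nabla w\cdot\nabla\varphi\,dm
&=\sum_{i,j}\int\beta_{ij}\big(\dr_{x_j}w\,\dr_{t_i}\varphi-\dr_{t_i}w\,\dr_{x_j}\varphi\big)\,dX\\
&=\sum_{i,j}\int\varphi\,\big(\dr_{x_j}\beta_{ij}\,\dr_{t_i}w-\dr_{t_i}\beta_{ij}\,\dr_{x_j}w\big)\,dX .
\end{align*}
The second equality holds for smooth $w$ and $\varphi$ because the mixed derivatives of $w$ cancel, and it extends to our functions by mollification. By the definition of $\gamma$, the last line is bounded by $C\int\varphi\,\gamma\,|\nabla w|\,dm/r\lesssim\mathcal E$. Inserting these two estimates in \eqref{three} proves \eqref{IBP}.
\end{proof}

\begin{lem}[$S<g+\kappa N$]\label{lemSN}
Let $u$ be admissible and satisfy \eqref{ntweak}. If $k<\infty$ and $\bN_k<\infty$, then
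\begin{equation}\label{SN}
\bG_k\le\bN_k,\qquad \bS_k\lesssim\bG_k+\kappa\bN_k,\qquad \bG_k\lesssim\bS_k+(\bS_k\bN_k)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Put $w=F_k(|u|)$ and $J_\delta=\int w\chi_\delta'(r)\,dm$. By \eqref{slice}, $J_\delta\lesssim\bN_k$. We use the cut-off function
\[
\Phi=\chi_\delta(r)\big(1-\chi_R(|X|)\big),
\]
which satisfies $|\nabla\Phi|\le\chi_\delta'(r)+\chi_R'(|X|)\lesssim1/r$. Below, $o(1)$ refers to the limit $R\to\infty$ with $\delta$ fixed. Parts (iii) and (i) of Lemma \ref{lemReal} give
\begin{gather*}
\int w\,\dr_r\Phi\,dm=J_\delta+o(1),\qquad\int w\,|\nabla\Phi|\,dm\le J_\delta+o(1),\\
E:=\int w\,\big(r|\nabla\Phi|+\gamma\big)^2\,\frac{dm}r\lesssim J_\delta+\kappa\bN_k+o(1).
\end{gather*}

Apply Lemma \ref{lemIBP} to $F_k$ and $\Phi^2$, so that $H=H_k$. By Lemma \ref{lemEll}, \eqref{doubling}, \eqref{HV} and the Cauchy--Schwarz inequality,
\[
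\int e_k\,r\Phi^2\,dm\lesssim\int w\,|\nabla\Phi|\,dm+\Big(\int e_k\,r\Phi^2\,dm\Big)^{1/2}E^{1/2}.
\]
The left-hand side is finite, hence at most $C(J_\delta+\kappa\bN_k)+o(1)$. Letting $R\to\infty$ and then $\delta\to0$, we obtain
\[
\bS_k\lesssim\liminf_{\delta\to0}J_\delta+\kappa\bN_k<\infty .
\]
Lemma \ref{lemConv} now shows that $w_W(z,\delta)\to F_k(|g(z)|)$ for a.e. $z$, and these averages are dominated by $N(w)(z)$. Therefore $\bG_k\le\bN_k$. By \eqref{slice} and dominated convergence, we also have $\liminf_{\delta\to0}J_\delta\approx\bG_k$. This proves the second bound in \eqref{SN}.

Finally, Lemma \ref{lemIBP} applied to $F_k$ and $\Phi$ gives $J_\delta\lesssim\bS_k+(\bS_kE)^{1/2}+o(1)$. Since $E\lesssim\bN_k+o(1)$, the same passage to the limit yields the third bound.
\end{proof}

\section{The estimate $N<S$}\label{SNS}

Recall the function $u^*$ from \eqref{defmed}. The set $\{u^*>\lambda\}$ is the union of the balls $B_{a\rho}(z)$ for which $|u|>\lambda$ on more than half of $W_a(z,\rho)$.

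\begin{lem}[Bound on a level set]\label{lemLevel}
Let $u$ be admissible, and assume that
\begin{equation}\label{ntL1}
\big(|u-g(x)|\big)_W\to0\qquad\text{at a.e. }x\in\R^d .
\end{equation}
Then \eqref{level} holds for every $\lambda>0$.
\end{lem}

\begin{proof}
Dividing $u$ and $g$ by $\lambda$, we may assume that $\lambda=1$. Set $f=|\nabla u|\1_{\{1/2<|u|<1\}}$ and
\[
D(x)=\1_{\{|g|>1/2\}}(x)+\int_{\R^{n-d}}f(x,t)^2\,|t|^{d+2-n}\,dt .
\]
The right-hand side of \eqref{level} is $\|D\|_1$, which we may suppose finite. Let $B=B_{a\rho}(z)$ be a ball such that $|u|>1$ on more than half of $W_a(z,\rho)$. We claim that
\begin{equation}\label{claim}
|B|\lesssim\int_BD\,dx .
\end{equation}
The claim implies $\{u^*>1\}\subset\{\cM D\ge c\}$ for some $c\approx1$. The weak type $(1,1)$ of $\cM$ then gives \eqref{level}.

To prove \eqref{claim}, fix a smooth function $F$ with $0\le F\le1$, $F=0$ on $[0,1/2]$ and $F=1$ on $[1,\infty)$, and put $w=F(|u|)$. The corresponding map $H$ is smooth and vanishes, together with its derivatives, outside $\{1/2<|\zeta|<1\}$. Hence
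\[
|\nabla u|\,|\nabla[H(u)]|\lesssim f^2,\qquad|H(u)|\,|\nabla u|\lesssim f .
\]
Choose $\phi\in\Lip_c(B)$ with $\1_{B/2}\le\phi\le1$ and $|\nabla\phi|\lesssim1/\rho$. For $0<\delta<\rho$, let
\[
\Phi=\phi(x)\big(\chi_\delta(r)-\chi_\rho(r)\big).
\]
Then $0\le\Phi\le\1_{T(z,\rho)}$. By Lemma \ref{lemReal}(i) and \eqref{suppN},
\begin{multline*}
\int\big(r|\nabla\Phi|+\gamma\Phi\big)^2\frac{dm}r\\
\lesssim|B|\int_0^{2\rho}\big(\rho^{-2}+\chi_\delta'(r)^2+\chi_\rho'(r)^2\big)\,r\,dr+\|N(\1_{T(z,\rho)})\|_1\lesssim|B| .
\end{multline*}
Lemma \ref{lemIBP} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{box}
\int w\phi\,\chi_\rho'(r)\,dm\lesssim\int w\phi\,\chi_\delta'(r)\,dm+\int_BD\,dx+\Big(|B|\int_BD\,dx\Big)^{1/2}.
\end{equation}

The left-hand side is at least $c|B|$, because $w\phi=1$ on more than half of $W_a(z,\rho)$. By \eqref{slice}, the first term on the right is comparable to $\int(w\phi)_W(y,\delta)\,dy$. This integrand is bounded by $\1_{2B}(y)$. As $F$ and $\phi$ are bounded and Lipschitz, \eqref{ntL1} shows that it converges a.e., when $\delta\to0$, to $F(|g(y)|)\phi(y)\le D(y)\1_B(y)$. In the limit, \eqref{box} becomes
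\[
|B|\lesssim\int_BD\,dx+\Big(|B|\int_BD\,dx\Big)^{1/2},
\]
which implies \eqref{claim}.
\end{proof}

In the next lemma, $\bN_k$ is not assumed to be finite.

\begin{lem}[$N<S+g$]\label{lemNS}
Let $u$ be admissible and satisfy \eqref{ntL1}. Then $\bN_k\lesssim\bS_k+\bG_k$ for every $k<\infty$.
\end{lem}

\begin{proof}
Let $v=V_k(u)$, let $(z,\rho)\in\Gamma_a(x)$, and write $W=W_a(z,\rho)$. The set $U=W\cap\{|u|\le u^*(x)\}$ has measure at least $|W|/2$, so Poincar\'e's inequality gives
\[
\fint_W|v|^2\lesssim\fint_U|v|^2+\rho^2\fint_W|\nabla v|^2 .
\]
By \eqref{doubling} and Lemma \ref{lemEll}, we deduce that
\[
N\big(F_k(|u|)\big)\lesssim F_k(u^*)+N(r^2e_k).
\]
Lemma \ref{lemReal}(ii) gives $\|N(r^2e_k)\|_1\lesssim\bS_k$. For the other term, we use \eqref{level} and Fubini's theorem:
\begin{align*}
\int_{\R^d}F_k(u^*)\,dx&=\int_0^\infty|\{u^*>\lambda\}|\,\lambda h_k(\lambda)\,d\lambda\\
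&\lesssim\int_{\R^d}F_k(2|g|)\,dx+\int_\Omega\Big(\int_{|u|}^{2|u|}h_k(\lambda)\,\frac{d\lambda}\lambda\Big)|\nabla u|^2\,r\,dm\\
&\lesssim\bG_k+\bS_k .\qedhere
\end{align*}
\end{proof}

We can now combine the two estimates. This is the only step where $\kappa$ has to be small.

\begin{prop}\label{propApriori}
There is $\kappa_0=\kappa_0(n,a,M,q)\in(0,1]$ such that the following holds when $\kappa\le\kappa_0$. If $u$ is admissible, satisfies \eqref{ntweak}, and has $\bN_k<\infty$ for every finite $k$, then
\[
\|\wt N_{a,q}(u)\|_q\approx\|S_{a,q}(u)\|_q\approx\|g\|_q .
\]
\end{prop}

\begin{proof}
Let $k<\infty$. By Lemma \ref{lemSN}, $\bS_k$ is finite. So Lemma \ref{lemConv}, with $\Theta(\zeta)=|\zeta-g(x)|$, gives \eqref{ntL1}. Lemmas \ref{lemNS} and \ref{lemSN} then yield
\[
\bN_k\lesssim\bS_k+\bG_k\lesssim\bG_k+\kappa\bN_k .
\]
If $\kappa_0$ is small enough, we absorb the last term and get $\bN_k\lesssim\bG_k$. With this bound, \eqref{SN} gives $\bN_k\approx\bS_k\approx\bG_k$. The constants do not depend on $k$, and we conclude by \eqref{kinfty}.
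\end{proof}

\section{Existence of solutions}\label{Sex}

\begin{lem}\label{lemEx}
Let $\kappa\le\kappa_0$ and $g\in L^q(\R^d)$. There is a weak solution $u$ that satisfies \eqref{ntweak} and $\wt N_{a,2}(u)\in L^q(\R^d)$.
\end{lem}

\begin{proof}
\textbf{Step 1: smooth data on a slab.}
Let $g\in C_0^\infty(\R^d)$ and $G=g(x)(1-\chi_1(r))$. Then $\nabla G\in L^2(m)$, and $G=0$ for $r\ge2$. Hardy's inequality on each ray gives
\begin{equation}\label{Hardy}
\int\frac{|f|^2}{r^2}\,dm\le4\int|\nabla f|^2\,dm\qquad\text{for }f\in C_0^\infty(\Omega).
\end{equation}
For $R>2$, let $\Omega_R=\{0<r<R\}$, and let $\cW_R$ be the completion of $C_0^\infty(\Omega_R)$ for the norm $\|\nabla f\|_{L^2(m)}$. By \eqref{Hardy}, $\cW_R$ embeds in $W^{1,2}_{loc}(\Omega)$. Its elements satisfy \eqref{Hardy} and vanish for $r>R$. Since $\cA$ is $2$-elliptic, the Lax--Milgram lemma provides $u_R\in G+\cW_R$ such that $\int\cA\nabla u_R\cdot\nabla f\,dm=0$ for all $f\in\cW_R$, and
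\begin{equation}\label{energy}
\int|\nabla u_R|^2\,dm+\int\frac{|u_R-G|^2}{r^2}\,dm\lesssim\int|\nabla G|^2\,dm .
\end{equation}

The function $u_R$ is admissible on all of $\Omega$. Indeed, let $\varphi$ and $H$ be as in \eqref{adm}, and let $f_j\in C_0^\infty(\Omega_R)$ converge to $u_R-G$ in $\cW_R$. Because $H(0)=0$, the functions $\varphi H(G+f_j)$ belong to $\Lip_c(\Omega_R)\subset\cW_R$. They are bounded in $\cW_R$ and converge to $\varphi H(u_R)$ in $L^2$. By weak compactness, $\varphi H(u_R)\in\cW_R$, which gives \eqref{adm}.

By \eqref{energy} and Lemma \ref{lemReal}(ii) applied to $|u_R-G|^2/r$, we have $(|u_R-G|^2)_W\to0$ at a.e. $x$. Since $G$ is continuous and $G(x,0)=g(x)$, the function $u_R$ satisfies \eqref{ntL1}, and hence \eqref{ntweak}.

For finite $k$, the quantities attached to $u_R$ and $g$ satisfy
\[
\bS_k\le kR\int|\nabla u_R|^2\,dm<\infty,\qquad\bG_k\le\|g\|_q^q<\infty .
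\]
So $\bN_k<\infty$ by Lemma \ref{lemNS}. Proposition \ref{propApriori} gives $\|\wt N_{a,q}(u_R)\|_q\lesssim\|g\|_q$, uniformly in $R$.

\medskip

\textbf{Step 2: smooth data on $\Omega$.}
By \eqref{energy} and Rellich's theorem, along some sequence $R\to\infty$ the functions $u_R$ converge to a function $u$, weakly in $W^{1,2}_{loc}(\Omega)$ and almost everywhere. The limit is a weak solution in $\Omega$. Fatou's lemma gives $\int|u-G|^2r^{-2}dm<\infty$, so $u$ satisfies \eqref{ntweak}, as in Step 1. It also gives $\wt N_{a,q}(u)\le\liminf\wt N_{a,q}(u_R)$. By Lemma \ref{lemN2} and Fatou's lemma on $\R^d$,
\[
\|\wt N_{a,2}(u)\|_q\approx\|\wt N_{a,q}(u)\|_q\lesssim\|g\|_q .
\]

\medskip

\textbf{Step 3: general data.}
Write $g=\sum_jg_j$ with $g_j\in C_0^\infty(\R^d)$ and $\sum_j\|g_j\|_q<\infty$. Let $u_j$ be the solution that Step 2 associates with $g_j$. The function $P=\sum_j\wt N_{a,2}(u_j)$ lies in $L^q$, so it is finite a.e. Hence $u=\sum_ju_j$ converges in $L^2$ on each Whitney box, and then in $W^{1,2}_{loc}(\Omega)$ by \eqref{Cacc}. Thus $u$ is a weak solution, and $\wt N_{a,2}(u)\le P$.

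At almost every $x$ we have $P(x)<\infty$, $\sum_jg_j(x)=g(x)$, and $(u_j)_W\to g_j(x)$ for all $j$. On $\Gamma_a(x)$, the series $u_W=\sum_j(u_j)_W$ converges uniformly, because $|(u_j)_W|\le\wt N_{a,2}(u_j)(x)$ there. Therefore $u_W\to g(x)$ at $x$.
\end{proof}

\section{Uniqueness and end of the proof}\label{Suniq}

\begin{proof}[Proof of Theorem \ref{MainTh}]
Take $\kappa_0$ from Proposition \ref{propApriori}. Existence is Lemma \ref{lemEx}.

Now let $u$ be any weak solution with $\wt N_{a,2}(u)\in L^q$ that satisfies \eqref{ntweak}. It is admissible. By Lemma \ref{lemN2}, the first equivalence in \eqref{equiv} holds, and $\bN_k\le\bN_\infty<\infty$ for all $k$. Proposition \ref{propApriori} gives the other two equivalences. In particular $\bS_\infty<\infty$, and \eqref{ntstrong} follows from Lemma \ref{lemConv} with $k=\infty$ and $\Theta(\zeta)=|\zeta-g(x)|^q$.

Finally, the difference of two such solutions with the same datum is such a solution with datum $0$. It vanishes by \eqref{equiv}.
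\end{proof}

\end{document}
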